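\documentclass[journal,10pt]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\SINR}{\mathrm{SINR}}

\begin{document}
\title{A Short Geometric Proof for Joint Pilot and Payload Power Control in Single-Cell Massive MIMO}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the allocation of pilot and data power in the uplink of a single massive multiple-input multiple-output (MIMO) cell. Cheng, Bj\"ornson, and Larsson showed that maximizing the weighted sum spectral efficiency (SE) under per-user energy budgets is equivalent to an explicit convex problem. We give a simpler proof. The pairs of received power and useful power that one user can produce form a convex region in the plane, because $1/z$ is convex. The function that appears in the convex problem is the left boundary of this region. The proof computes no derivatives, needs no preliminary facts about optimal allocations, and treats maximum ratio combining and zero-forcing together. The same region gives the solution of the weighted max-min problem, and the optimal pilot length follows from the concavity of the logarithm.
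\end{abstract}

\begin{IEEEkeywords}
massive MIMO, power control, convex optimization, fractional programming
\end{IEEEkeywords}

\section{Introduction}
\subsection{Background and Motivation}
A massive MIMO base station learns its channels from uplink pilots. A user with limited energy must therefore divide it between pilots, which improve the channel estimate, and data, which carry information but also cause interference. Sum SE maximization under interference is NP-hard in general, even with known channels \cite{LZ}.

Cheng, Bj\"ornson, and Larsson \cite{CBL} found that the single-cell uplink is an exception. With maximum ratio combining (MRC) or zero-forcing (ZF), the joint choice of pilot and data powers for the weighted sum SE has an exact convex reformulation \cite[Theorem~6 and Corollary~1]{CBL}. We regard this as the main theorem of their paper. They also determined the optimal pilot length and reduced the weighted max-min problem to one scalar equation \cite[Theorems~1--3]{CBL}.

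\subsection{Related Work and Contributions}
The division of time and energy between training and data was studied for a point-to-point link in \cite{HH}. In \cite{NML} all users of a massive MIMO system share one pilot power and one data power. The shortest pilots are shown to be optimal there, and a second-derivative computation shows that the sum SE is concave along the budget line. User-specific powers were treated in \cite{CBLconf}, with only a local method for the sum SE. Convexity of rate regions was later studied for two users in \cite{Chen}, and through spectral radii of interference mappings in \cite{CPS,KC}. These later works use one power variable per user. We know of no proof of the joint result other than the one in \cite{CBL}.

That proof first shows that an optimal allocation exhausts every budget. It then expresses the data power through the useful signal power and selects a root by comparing signal-to-interference-plus-noise ratios (SINRs). The convexity of the resulting square-root expression is taken from a second-derivative and discriminant test in the max-min analysis. We ask whether the convexity can be seen directly in the model, before anything is optimized or inverted. Our contributions are as follows:
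\begin{enumerate}
\item We describe all the choices of one user by a planar region that is visibly convex (Lemma~\ref{region}). The main theorem follows in full, for both detectors (Theorem~\ref{sumthm}).
\item We give short proofs of the results on the pilot length and the max-min problem (Theorems~\ref{pilot} and~\ref{minthm}).
\item We deduce that the set of attainable SINR vectors is convex, also under peak power limits (Corollary~\ref{sinrregion}).
\end{enumerate}
Table~\ref{compare} compares the two routes. The results in Theorems~\ref{pilot}--\ref{minthm} are due to \cite{CBL}. From that paper we also keep the division by the common SINR denominator and the resulting perspective function, a device that goes back to fractional programming \cite{CC,Sch}. The rescaling of powers in Theorem~\ref{pilot} is the one in \cite{NML,CBL}. The new ingredient is the planar region. We do not revisit the data-only water-filling algorithm or the correlated fading model of \cite{CBL}.

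\begin{table*}[t]
\caption{\label{compare}Ingredients of the Two Proofs}
\centering
\begin{tabular}{|l|l|l|}
\hline
Step & In \cite{CBL} & In this paper\\ \hline
Use of the whole budget & proved first, by contradiction (Lemma 3) & not needed in advance\\ \hline
Formula for the data power & root chosen by comparing SINRs (Proposition 1) & left boundary of the region\\ \hline
Convexity & second derivative and discriminant (proof of Theorem 2) & convexity of $1/z$\\ \hline
ZF & separate statements (Lemma 5, Theorem 3, Corollary 1) & same proofs as for MRC\\ \hline
Pilot length & Lemma 3 and two calculus lemmas (Lemmas 7 and 8) & concavity of the logarithm\\ \hline
\end{tabular}
\end{table*}

Section~\ref{model} states the model and Section~\ref{length} settles the pilot length. Section~\ref{sumsec} proves the main theorem. Section~\ref{minsec} treats the max-min problem, Section~\ref{ext} gives the extension, and Section~\ref{concl} concludes.

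\section{System Model}\label{model}
We use the model of \cite{CBL}. A base station with $M$ antennas serves $K$ users in a coherence interval of $T>K$ symbols. Of these, $\tau_p$ carry pilots, where $K\le\tau_p\le T$. User $k$ has large-scale fading coefficient $\beta_k>0$ and energy budget $E_k>0$. Its pilot and data powers satisfy
\begin{equation}\label{budget}
p_p^k,\,p_d^k\ge0,\qquad \tau_pp_p^k+(T-\tau_p)p_d^k\le E_k .
\end{equation}
Its channel estimate has variance
\[
\gamma_k=\frac{\tau_pp_p^k\beta_k^2}{1+\tau_pp_p^k\beta_k}<\beta_k
\]
per antenna. We call
\[
u_k=\beta_kp_d^k\qquad\text{and}\qquad x_k=\gamma_kp_d^k
\]
the \emph{received power} and the \emph{useful power} of user $k$.

\subsection{SE With MRC and ZF}
Set $(G,\delta)=(M,0)$ for MRC. For ZF, assume $M>K$ and set $(G,\delta)=(M-K,1)$. The SE expressions in \cite{CBL}, which define the problems to be solved, are
\begin{gather}
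R_k=\Big(1-\frac{\tau_p}{T}\Big)\log_2(1+\SINR_k),\\
\SINR_k=\frac{Gx_k}{D},\qquad D=1+\sum_{j=1}^K(u_j-\delta x_j).\label{sinr}
\end{gather}
Every term $u_j-\delta x_j$ is nonnegative, so $D\ge1$. The task is to choose $\tau_p$ and the powers so as to maximize an increasing utility of $(R_1,\dots,R_K)$. Throughout, $w_k>0$ are given weights, and
\[
n=T-K,\qquad b_k=E_k\beta_k .
\]

\section{Optimal Pilot Length}\label{length}
We first remove $\tau_p$ from the problem.

\begin{theorem}\label{pilot}
Every feasible point with $\tau_p>K$ can be replaced by one with $\tau_p=K$ so that no $R_k$ decreases and every positive $R_k$ strictly increases.
\end{theorem}
\begin{proof}
Let $\theta=(T-\tau_p)/n\in[0,1)$. Use $K$ pilot symbols, multiply the pilot powers by $\tau_p/K$, and multiply the data powers by $\theta$. All pilot and data energies are unchanged, so \eqref{budget} still holds and each $\gamma_k$ is unchanged. Each $u_k$ and $x_k$ is multiplied by $\theta$, so $D$ does not increase and the new SINR is at least $\theta\,\SINR_k$. By strict concavity of the logarithm,
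\[
n\log_2(1+\theta\,\SINR_k)\ge n\theta\log_2(1+\SINR_k)=TR_k,
\]
with strict inequality if $R_k>0$.
\end{proof}

Hence $\tau_p=K$ is optimal for every nondecreasing utility. Since all SEs can be made positive at once, it is the only optimal length when the utility is strictly increasing in each argument or is the minimum. The proof is unchanged if $\SINR_k$ is replaced by $w_k\SINR_k$. From now on, $\tau_p=K$.

\section{Joint Power Control for Weighted Sum SE}\label{sumsec}
In this section we prove the main theorem. Up to the constant factor $n/T$, the problem is
\begin{equation}\label{P}
\begin{aligned}
&\underset{\{p_p^k\},\{p_d^k\}}{\text{maximize}}&&\sum_k w_k\log_2(1+\SINR_k)\\
&\text{subject to}&&\eqref{budget}\text{ for all }k.
\end{aligned}
\end{equation}
The reformulation in \cite{CBL} is written with the functions
\begin{align}
q_k(y,s)&=\frac{b_ks+ny-\sqrt{\Delta_k(y,s)}}{2n\beta_k},\label{q}\\
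\Delta_k(y,s)&=b_k^2s^2-2n(b_k+2)ys+n^2y^2.\notag
\end{align}
Their domain is
\begin{equation}\label{dom}
s>0,\quad 0\le y\le\ell_ks,\qquad \ell_k=\frac{(\sqrt{1+b_k}-1)^2}{n}.
\end{equation}

\subsection{The Region of One User}
Let $\mathcal C_k$ be the set of all pairs $(u_k,x_k)$ that user $k$ can produce under \eqref{budget}. We draw $u$ horizontally and call $x$ the height.

\begin{lemma}\label{region}
The set $\mathcal C_k$ is convex, and its heights fill the interval $[0,\ell_k]$. Its leftmost point at height $x$ has
\[
u=r_k(x):=\beta_kq_k(x,1),
\]
and this point is produced by spending the whole budget.
\end{lemma}
\begin{proof}
Drop the index $k$. With $v=K\beta p_p$ we have $x=u-u/(1+v)$, and \eqref{budget} reads $u\ge0$, $0\le v\le b-nu$. Put
\[
c=1+b,\qquad z=c-nu .
\]
For fixed $u$, as $1+v$ runs from $1$ to $z$, the height $x$ runs from $0$ to $u-u/z$. Substituting $nu=c-z$, we see that $\mathcal C$ is given by $x\ge0$, $1\le z\le c$, and
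\begin{equation}\label{key}
z+\frac cz+nx\le c+1 .
\end{equation}
Spending the whole budget gives equality in \eqref{key}. Since $z$ is affine in $u$ and $1/z$ is convex, $\mathcal C$ is convex.

The function $z+c/z$ has its minimum $2\sqrt c$ at $z=\sqrt c$, and rises from there to $c+1$ at $z=c$. So the heights fill $[0,\ell]$, and at each height the largest $z$, which gives the least $u$, is the larger solution of \eqref{key} with equality:
\[
2z=c+1-nx+\sqrt{(c+1-nx)^2-4c}.
\]
The radicand is $\Delta(x,1)$, so $u=(c-z)/n=\beta q(x,1)$.
\end{proof}

\subsection{The Convex Reformulation}
The following statement is \cite[Theorem~6]{CBL} when $\delta=0$ and \cite[Corollary~1]{CBL} when $\delta=1$.

\begin{theorem}\label{sumthm}
Problem \eqref{P} has the same optimal value as
\begin{equation}\label{Q}
\begin{aligned}
&\underset{s,\{y_k\}}{\mathrm{maximize}}&&\sum_k w_k\log_2(1+Gy_k)\\
&\mathrm{subject~to}&&s+\sum_j\big(\beta_jq_j(y_j,s)-\delta y_j\big)\le1,
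\end{aligned}
\end{equation}
where each $(y_k,s)$ lies in the domain \eqref{dom}. Problem \eqref{Q} is jointly convex in $s$ and $\{y_k\}$. Each of its solutions gives a solution of \eqref{P} through
\begin{equation}\label{recover}
p_d^k=\frac{q_k(y_k,s)}{s},\qquad p_p^k=\frac{E_k-np_d^k}{K}.
\end{equation}
\end{theorem}
\begin{proof}
The function $r_k$ is convex because it is the left boundary of a convex set. The perspective $s\,r(y/s)$, $s>0$, of a convex function $r$ is jointly convex \cite[Sec.~3.2.6]{BV}. Hence
\[
\beta_kq_k(y,s)=s\,r_k(y/s)
\]
is convex. The objective is concave, so \eqref{Q} is a convex problem.

Given feasible powers, put $s=1/D$ and $y_k=sx_k$. Then $Gy_k=\SINR_k$. By Lemma~\ref{region}, \eqref{dom} holds and $r_k(x_k)\le u_k$. The left side of the constraint is therefore at most $sD=1$.

Conversely, given a feasible point of \eqref{Q}, the powers \eqref{recover} place each user at the leftmost point of $\mathcal C_k$ at height $y_k/s$. The constraint then says $sD\le1$, so $\SINR_k=Gy_k/(sD)\ge Gy_k$.

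Each feasible point of either problem thus gives a feasible point of the other with at least the same objective value.
\end{proof}

Problem \eqref{P} attains its maximum by compactness, so \eqref{Q} does too. The domain \eqref{dom} is implicit in \cite{CBL}, where only attainable useful powers are considered. It cannot be replaced by the condition $\Delta_k\ge0$. For fixed $y>0$ and $s\downarrow0$, the expression \eqref{q} is eventually real and tends to $0$, which would make \eqref{Q} unbounded.

\section{Joint Power Control for Weighted Minimum SE}\label{minsec}
The max-min utility in \cite{CBL} is $\min_k(1-\tau_p/T)\log_2(1+w_k\SINR_k)$. By Section~\ref{length}, the problem is
\begin{equation}\label{MM}
\begin{aligned}
&\underset{\{p_p^k\},\{p_d^k\}}{\text{maximize}}&&\min_k\,w_k\SINR_k\\
&\text{subject to}&&\eqref{budget}\text{ for all }k.
\end{aligned}
\end{equation}
Let $W=\sum_k1/w_k$ and $\eta_0=\max_k1/(w_k\ell_k)$, and define
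\[
F(\eta)=\eta+\sum_k\beta_kq_k(1/w_k,\eta),\qquad\eta\ge\eta_0 .
\]
Up to an additive constant, this is the scalar objective in \cite{CBL}. The next theorem contains \cite[Theorems~2 and~3]{CBL}.

\begin{theorem}\label{minthm}
The function $F$ is strictly convex. Its minimizer $\eta^*$ is the unique solution in $(\eta_0,\infty)$ of
\begin{equation}\label{root}
\sum_k\frac{b_k^2\eta-n(b_k+2)/w_k}{\sqrt{\Delta_k(1/w_k,\eta)}}=2n+\sum_kb_k .
\end{equation}
Problem \eqref{MM} has a unique solution, which is the same for MRC and ZF. It is given by \eqref{recover} with $(y_k,s)=(1/w_k,\eta^*)$, and it has $w_kx_k=1/\eta^*$ for all $k$. The optimal value is $G/(F(\eta^*)-\delta W)$.
\end{theorem}
\begin{proof}
The function $h_k(x)=r_k(x)-\delta x$ is convex and vanishes at $0$. It is positive for $x>0$ because $\gamma_k<\beta_k$. Hence it is strictly increasing on $[0,\ell_k]$.

It suffices to consider powers with all $x_k>0$, since the objective is zero otherwise. Put $1/\eta=\min_kw_kx_k$. By Lemma~\ref{region}, $\eta\ge\eta_0$ and
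\[
u_k-\delta x_k\ge h_k(x_k)\ge h_k\big(1/(w_k\eta)\big).
\]
Summing over $k$ gives
\[
\frac{G}{\min_kw_k\SINR_k}=\eta D\ge F(\eta)-\delta W .
\]
Equality holds exactly when every user is at its leftmost point at height $1/(w_k\eta)$. This is feasible for every $\eta\ge\eta_0$, and it determines both powers of every user. For either detector, it therefore remains to minimize $F$.

Completing the square gives $\Delta_k(1/w_k,\eta)=t_k^2-a_k^2$, where
\[
t_k=b_k\eta-\frac{n(b_k+2)}{b_kw_k},\qquad a_k=\frac{2n\sqrt{1+b_k}}{b_kw_k}.
\]
Here $t_k$ increases with $\eta$ and equals $a_k>0$ at $\eta=1/(w_k\ell_k)$. Consequently
\[
F'(\eta)=1+\sum_k\frac{b_k}{2n}\bigg(1-\frac{1}{\sqrt{1-a_k^2/t_k^2}}\bigg)
\]
increases strictly from $-\infty$ to $1$ on $(\eta_0,\infty)$. So $F$ is strictly convex and $F'$ has exactly one zero. The equation $F'(\eta)=0$ is \eqref{root}.
\end{proof}

\section{Extension to the SINR Region}\label{ext}
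Lemma~\ref{region} describes every feasible allocation, so it also gives a statement that involves no utility.

\begin{corollary}\label{sinrregion}
For $\tau_p=K$ and either detector, the set of attainable vectors $(\SINR_1,\dots,\SINR_K)$ is convex. This remains true if upper limits on the individual pilot and data powers are added to \eqref{budget}.
\end{corollary}
\begin{proof}
By \eqref{sinr}, the set is the image of $\mathcal C_1\times\dots\times\mathcal C_K$ under a linear map divided by a positive affine function. Such maps preserve convexity \cite[Sec.~2.3.3]{BV}. Limits $p_d^k\le P_d^k$ and $p_p^k\le P_p^k$ intersect $\mathcal C_k$ with the half-planes $u\le\beta_kP_d^k$ and $x\le u\bar v_k/(1+\bar v_k)$, where $\bar v_k=K\beta_kP_p^k$. The factors therefore remain convex.
\end{proof}

\section{Conclusion}\label{concl}
The convexity of joint pilot and data power control in a single cell rests on two facts. Each user chooses a point in the convex planar region \eqref{key}, and all SINRs share one denominator, which is affine in these points. The weighted sum SE reformulation and the max-min solution of \cite{CBL} both follow by moving every user to the left boundary of its region. With several cells or correlated fading, the denominators generally differ between users, and this argument does not apply.

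\end{document}
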